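# Spin Gap and Pair Binding at Finite Density in a Chain of Berry Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electrons whose hopping is constrained by a spin‑1 on every site are known to form two-particle bound states, and in one dimension they are believed to have a spin gap at all densities. We prove that, for any Hubbard $U$ and any chemical potential, a finite spin susceptibility forces such a gap: each unpaired electron costs a fixed energy, uniformly in the length of the chain. We then bound the susceptibility, and so establish the gap, at every density for all $U<0$. The same holds at half filling for all $U$, however repulsive, in the presence of an arbitrarily weak exchange.

---

An orbital degeneracy which depends on the occupancy of a molecule, as in the dynamical Jahn–Teller effect [1], can pair electrons through the kinetic energy alone [2]. Santoro, Airoldi, Manini, Tosatti and Parola [3] solved the two-electron problem of the resulting lattice model. They also proposed a one-dimensional phase diagram with a spin gap at every density and every $U$.

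At finite density the evidence consists of diagonalizations of small rings, strong-coupling expansions and bosonization [3,4]. To our knowledge, the only case under rigorous control is the exchange chain which describes half filling to leading order in $t^2/U$. That is a Temperley–Lieb chain, whose gap was found by Bethe Ansatz [5] and proved by random-cluster methods [6]. It has no charge fluctuations. With mobile electrons the Bethe Ansatz fails [3], and the charge modes are in general gapless.

In the model each site of a ring of length $L$ carries a spin‑1, with $S^z_x=\pm1$ if $n_x=1$ and $S^z_x=0$ otherwise. With $t=1$,

$$H=-\tfrac12\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1\,\sigma}+{\rm H.c.})(S^+_xS^-_{x+1}+{\rm H.c.})+\sum_x v_x,\qquad v_x=Un_{x\uparrow}n_{x\downarrow}-\mu n_x. \tag{1}$$

We denote the four singly occupied states by the letters $a=(\uparrow,+)$, $\bar a=(\downarrow,-)$, $b=(\uparrow,-)$, $\bar b=(\downarrow,+)$. The other two states are $c=0,2$, with $\bar0=2$, and a double bar cancels. We order the up electrons before the down ones and use closed-shell boundary conditions: periodic for an odd number of electrons of a given spin, antiperiodic for an even number.

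Then $H=\sum_x(v_x-K_x)$, where $K_x$ has matrix element 1 for each of the moves

$$(s,c)\leftrightarrow(c,s),\qquad (s,\bar s)\leftrightarrow(c,\bar c) \tag{2}$$

on the bond $(x,x+1)$, $s$ being any letter. We also allow an element $J\ge0$ for every move $(s,\bar s)\to(s',\bar s')$, including $s'=s$. This is the exchange which Eq. (1) generates at strong coupling. The model of Ref. [3] has $J=0$.

Let $T^a_x$ be $+1$ on $a$, $-1$ on $\bar a$ and $0$ otherwise, and define $T^b_x$ in the same way. The conserved quantity

$$N_u=\Big|\sum_xT^a_x\Big|+\Big|\sum_xT^b_x\Big|=\max\Big(|N_\uparrow-N_\downarrow|,\ \Big|\sum_xS^z_x\Big|\Big)$$

counts electrons which cannot be paired. Put $\tilde H=H-E_0$, where $E_0$ is the lowest energy over all particle numbers. We say that the spin susceptibility is finite if, for all real fields $h$,

$$\sum_xh_xT^a_x\le\tilde H+\chi\sum_x\big(h_x^2+|\nabla^2h_x|\big), \tag{3}$$

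with $\chi$ independent of $L$. Here $\nabla$ is the lattice derivative, and the last term makes this a condition on long wavelengths only.

We will prove two statements.

**Theorem 1.** *Fix any $U$, $\mu$ and $J\ge0$. If Eq. (3) holds for an unbounded set of lengths, there is $\Delta>0$ such that, for all large $L$ in that set,*

$$H-E_0\ \ge\ \Delta\,N_u. \tag{4}$$

**Theorem 2.** *Equation (3), and hence Eq. (4) for large $L$, holds in each of the following cases:*

*(i) $J=0$, any $U<0$ and any $\mu$, with $\Delta$ independent of $\mu$;*

*(ii) any $J>0$ and any $U$, at half filling ($\mu=U/2$, $L$ even).*

Equation (4) extends two-electron binding to the many-body problem. Since $N_u$ has the parity of $N$, the lowest energies $E(N)$ at fixed electron number obey $E(N+1)+E(N-1)-2E(N)\ge2\Delta$ whenever $E(N)=E_0$.

Theorem 1 relies on the orbital degeneracy: the ordinary Hubbard chain with $U\ge0$ has a finite spin susceptibility and no spin gap [7]. Our main step is to show that with four letters the spin stiffness is at most half of itself, and therefore vanishes. A passage from small stiffness to exponential decay also appears, by other means, in recent work on the classical $O(N)$ model [8].

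We begin with the susceptibility. The tool is the trace inequality of reflection positivity [9,10], used in the manner of Kubo and Kishi [11]. For a real square matrix $W$ put $W_l=(WW^T)^{1/2}$ and $W_r=(W^TW)^{1/2}$. Singular value decompositions of $W$ and $W'$, together with $2xy\le x^2+y^2$, give for real $A_l,A_r$

$$2\,{\rm tr}(W'^TA_lWA_r^T)\le{\rm tr}(W'_lA_lW_lA_l^T)+{\rm tr}(W'_rA_rW_rA_r^T).$$

Suppose that states are families of square matrices $W_\xi$, and that a real hamiltonian has the form $M_l\otimes1+1\otimes M_r-\sum_\alpha A_{\alpha l}\otimes A_{\alpha r}$. Here the $M$'s are symmetric and preserve $\xi$, while each term $\alpha$ may take one label $\xi$ to another. Using the families $W_l$ and $W_r$ as trial states, we find that its ground-state energy satisfies

$$E(l,r)\ge\tfrac12\,[E(l,l)+E(r,r)]. \tag{5}$$

In case (i), let $\xi$ be the configuration of the letters $b,\bar b$. The remaining sites have the four Hubbard states $0,a,\bar a,2$. The rows and columns of $W_\xi$ are indexed by the positions of their up and down electrons.

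Moves involving $a,\bar a$ are ordinary hops, and act on rows or on columns alone. A move involving $b,\bar b$ displaces, creates or destroys only empty and doubly occupied sites among the remaining ones. It therefore acts identically on rows and columns, as $-A\otimes A$.

On these sites $Un_\uparrow n_\downarrow=\frac{|U|}2(n_\uparrow-n_\downarrow)^2-\frac{|U|}2n$ and $T^a=n_\uparrow-n_\downarrow$. Replace $n_{x\uparrow}$ by $n_{x\uparrow}-h_x/|U|$ inside the square. The shift cancels in both hamiltonians on the right of Eq. (5), so it cannot lower the energy. This gives Eq. (3) with $\chi=1/(2|U|)$.

In case (ii), apply the bar to all six states on the odd sites. This leaves $v$ unchanged, because $\mu=U/2$. With $X_s=|0\rangle\langle s|+|\bar s\rangle\langle2|$, the bond operator becomes

$$\sum_s\big(X_s\otimes X_s+X_s^T\otimes X_s^T\big)+J\sum_{s,s'}|s'\rangle\langle s|\otimes|s'\rangle\langle s|.$$

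This is $\frac J2T^a\otimes T^a$ plus further terms of the form $A\otimes A$. Up to on-site terms, $H$ thus contains $\frac J4(T^a_x-T^a_{x+1})^2$, and we shift the difference by a number $g_x$ on each bond.

Among the shifts which minimize the ground-state energy, take one with the most zeros. If some $g_x\neq0$, cut the ring in halves through that bond. By Eq. (5) both reflected shifts are minimizers, and one of them has more zeros. Hence $g=0$ is a minimizer [10]. In the original variables,

$$\frac J2\sum_x g_x(T^a_x+T^a_{x+1})\le\tilde H+\frac J4\sum_x g_x^2 .$$

The choice $g_x=(h_x+h_{x+1})/2J$ yields Eq. (3) with $\chi=\frac14\max(1,1/J)$.

We now turn to Theorem 1, and first collect three facts about the infinite chain. Let $\mathcal S$ be the compact set of its translation-invariant states. Let $\mathcal G\subset\mathcal S$ consist of those which minimize the energy density $e(\omega)=\omega(v_0-K_0)$, and call the minimum $e_0$.

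First, for a local hermitian $O$, the largest eigenvalue of $\sum_{x=1}^nO_x$ is

$$n\max_{\omega\in\mathcal S}\omega(O)+O(1). \tag{6}$$

One inequality follows by restricting a maximizing state. The other follows by repeating the top eigenvector periodically and averaging over translations.

Second, let $Y$ be a local function of the configurations before and after a move, symmetric under their exchange. Write $K_x[Y]$ for $K_x$ with its matrix elements multiplied by $Y$. Then

$$Y\ge0\ \Longrightarrow\ \omega(K_0[Y])\ge0\quad\text{for all }\omega\in\mathcal G. \tag{7}$$

Indeed, adding a small positive multiple of $\sum_xK_x[Y]$ to $H$ only weakens the moves. By the Perron–Frobenius theorem it cannot lower the ground-state energy.

Third, suppose that $\omega(O)<\eta$ on $\mathcal G$. By compactness there is $M>0$ such that

$$\omega(O)-M\,[e(\omega)-e_0]<\eta\quad\text{for all }\omega\in\mathcal S. \tag{8}$$

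By Eq. (6), on any arc $I$ of the ring $\sum_{x\in I}O_x\le M(H_I-E_I)+\eta|I|+C$, where $H_I$ is the hamiltonian of the arc and $E_I$ its lowest eigenvalue. For $m$ disjoint arcs, cutting their boundary bonds shows that $\sum_I(H_I-E_I)\le\tilde H+Cm$. Apply this to the level sets of a function $p\ge0$ which vanishes somewhere, and integrate over the level:

$$\sum_xp_xO_x\le M(\max p)\,\tilde H+\eta\sum_xp_x+C\sum_x|\nabla p_x|. \tag{9}$$

The unitary transformations of the letters which fix $\sum_s|s\,\bar s\rangle$ form a group $O(4)$ commuting with $H$. We claim that *every $\omega\in\mathcal G$ is $SO(4)$ invariant*. This is a version of the known principle that a finite susceptibility forbids continuous symmetry breaking in a chain [12].

Take a smooth, compactly supported $\zeta\ge0$ equal to 1 near the origin, and set $Q^{(n)}=\sum_x\zeta(x/n)T^a_x$. Place $m\propto L/n$ separated translates $Q_i$ on the ring, with profiles $\zeta_i$, and let

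$$G_y=\prod_i(2\pi)^{-1/4}e^{-(Q_i-y_i)^2/4}.$$

A move changes $Q_i$ by $O(1/n)$, so $\int dy\,G_y\tilde HG_y\le\tilde H+Cm/n$. Write Eq. (3) with $h=(\alpha/n)\sum_iy_i\zeta_i$, multiply it on both sides by $G_y$, and integrate over $y$. The result is

$$\frac\alpha n\sum_iQ_i^2\le\tilde H+\frac{Cm}n+C\Big(\frac{\alpha^2}n+\frac\alpha{n^2}\Big)\sum_i(Q_i^2+2).$$

The restriction of $\omega\in\mathcal G$ to $L$ sites has $\langle\tilde H\rangle=O(1)$. Taking $\alpha$ small and letting $L\to\infty$, we get $\omega([Q^{(n)}]^2)\le C$ for all large $n$.

The structure factor of $T^a$ therefore has weight at most $Cq^2$ in $[-q,q]$. It follows that $|\omega(Q^{(n)}Q^{(n')})|\le Cn/n'$ for $n\le n'$. The average $\bar Q$ of $Q^{(n)}$ over $n=2^{k+1},2^{k+2},\dots,2^{2k}$ then has $\omega(\bar Q^2)\le C/k$. For any local $O$ and large $k$,

$$\omega\Big(\Big[\sum_xT^a_x,O\Big]\Big)=\omega([\bar Q,O])\longrightarrow0 .$$

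So $\omega$ is invariant under the rotations generated by $T^a$. Since $O(4)$ maps $\mathcal G$ to itself, the same holds for all conjugate rotations, and these generate $SO(4)$.

We can now study the stiffness. Let $T$ be one of $T^a$ and $T^\pm=T^a\pm T^b$, and write $\delta$ for the change produced by a move on the bond $(x,x+1)$. A *current* for $T$ is a function

$$\theta=\delta T_{x+1}+\sum_y\delta B_y,$$

where the $B_y$ are the translates of a real local function of the configuration. As in the variational formula for a diffusion constant [13], define

$$d(T)=\inf_B\ \max_{\omega\in\mathcal G}\ \omega(K_0[\theta^2]).$$

We will show that

$$d(T^a)\le\tfrac12\,d(T^+),\qquad d(T^+)\le d(T^a), \tag{10}$$

so that $d(T^a)=0$.

The first inequality follows from symmetry. By Eq. (7), $\omega(K_0[\theta\theta'])$ is a positive semidefinite scalar product. The permutation $\pi:a\leftrightarrow b,\ \bar a\leftrightarrow\bar b$ belongs to $SO(4)$ and so preserves it. Currents $\theta^\pm$ for $T^\pm$ can be replaced by $\frac12(\theta^\pm\pm\theta^\pm\circ\pi)$ without increasing their norms, after which they are orthogonal. Their half-sum is a current for $T^a$. Finally $d(T^-)=d(T^+)$, by the symmetry $b\leftrightarrow\bar b$ of $H$.

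For the second inequality take an open chain of $n$ sites, with hamiltonian $H_n$. Let $P_x$ be the $6\times6$ matrix on site $x$ with all entries equal to 1, and set

$$\mathcal M(T,\vartheta)=-H_n+P_1+e^{-\vartheta T_n}P_n\,e^{\vartheta T_n}.$$

Its off-diagonal entries are nonnegative. It is irreducible, because every configuration can be emptied through the ends and every move can be reversed.

In the expansion of ${\rm tr}\,\mathcal M^k$ the singly occupied sites trace out lines, which turn back when a pair $s\bar s$ is created or destroyed. Each line is closed or ends on the $P$'s. It carries one free letter, which is barred at each turn. Summing over this letter gives $w=\sum_se^{\vartheta T(s)}$ for a line joining the two ends of the chain, and 4 for every other line.

Thus the spectrum depends on $(T,\vartheta)$ only through $w$, as is familiar for Temperley–Lieb chains [14]. In particular $\mathcal M(T^a,n\varphi)$ and $\mathcal M(T^+,n\varphi_n)$ have the same largest eigenvalue $\lambda$ if

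$$4\cosh n\varphi_n=2+2\cosh n\varphi .$$

At fixed $\varphi>0$ this gives $\varphi_n\to\varphi$ as $n\to\infty$.

Let $d'>d(T^a)$, and choose a current $\theta$ for $T^a$ with $\omega(K_0[\theta^2])<d'$ on $\mathcal G$. Conjugate $\mathcal M(T^a,n\varphi)$ by $\exp\varphi(\sum_xxT^a_x+\sum_yB_y)$, keeping the $B_y$ which fit in the chain. This cancels the large factors at site $n$. The symmetric part of the result is $\sum_x(K_x[\cosh\varphi\theta]-v_x)+O(1)$, and its top eigenvalue bounds $\lambda$. For a sufficiently small fixed $\varphi$, Eqs. (6) and (8) then give

$$\lambda\le n\big(-e_0+\tfrac12\varphi^2d'\big)+O(1). \tag{11}$$

Next let $r,l>0$ be the right and left Perron vectors of $\mathcal M(T^+,n\varphi_n)$. Define a function $B'$ of the $n$ sites by

$$\sqrt{l/r}=\exp\varphi_n\Big(\sum_xxT^+_x+B'\Big).$$

After conjugation by $\sqrt{l/r}$, both Perron vectors equal $\sqrt{lr}$. The symmetric part of the conjugated matrix therefore has top eigenvalue exactly $\lambda$. (The estimate which follows is related to the parabolic bound on current fluctuations [15].)

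Since $\lambda$ and the diagonal entries are $O(n)$, so is each off-diagonal entry of this symmetric part. Hence a change of an end site alters $B'$ by $O(\ln n)$. Dropping the nonnegative entries due to the $P$'s can only lower the top eigenvalue, so

$$\sum_{x=1}^{n-1}K_x\big[\cosh\varphi_n(\delta T^+_{x+1}+\delta B')-1\big]\le\lambda+H_n .$$

Evaluate this in $\omega\in\mathcal G$, and use Eqs. (7) and (11):

$$\sum_{x=1}^{n-1}\omega\big(K_x[(\delta T^+_{x+1}+\delta B')^2]\big)\le n\,d'\,\varphi^2/\varphi_n^2+O(1). \tag{12}$$

Now let $\theta'$ be the current for $T^+$ built from the local function $B'/n$. A given bond lies inside $n-1$ translates of $B'$, and meets two more at an end site. Consequently

$$n\,\theta'^2\le\sum_y(\delta T^+_{x+1}+\delta B'_y)^2+O(\ln^2n),$$

the sum running over those $n-1$ translates. By translation invariance and Eqs. (7) and (12), $\omega(K_0[\theta'^2])\le d'+o(1)$ uniformly on $\mathcal G$. This completes the proof of Eq. (10).

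A vanishing stiffness makes the complex rotations of McBryan and Spencer [16] very effective. Let $Z_x=|a\rangle\langle\bar a|+|\bar a\rangle\langle a|$ on site $x$, and put

$$\mathcal O_x=Z_x+Z_x(K_{x-1}+K_x)+(K_{x-1}+K_x)Z_x,\qquad \Pi=\prod_x(1+Z_x).$$

On the $L\times\beta$ space-time torus, measure distances by $\varrho^2=x^2+(\tau/\nu)^2$. We claim that $\nu\ge1$ and $C$ can be chosen with the following property. If $R$ is large, $L$ and $\beta/\nu$ are at least $3R$, and $m$ time-ordered points $(x_i,\tau_i)$ are at mutual distances at least $3R$, then

$$\Big|{\rm tr}\big[\Pi\,e^{-(\beta-\tau_m)\tilde H}\mathcal O_{x_m}\cdots e^{-(\tau_2-\tau_1)\tilde H}\mathcal O_{x_1}e^{-\tau_1\tilde H}\big]\Big|\le C_{L,R}\,(C/R^3)^m. \tag{13}$$

Here and below, $C_{L,R}$ does not depend on $\beta$ or $m$.

Given $\eta>0$, choose a current for $T^a$ with $\omega(K_0[\theta^2])<\eta$ on $\mathcal G$. We may take its $B$ odd under the barring of all four letters. This operation lies in $SO(4)$, so $\omega(B)=0$ on $\mathcal G$. Thus Eq. (9) applies to $K_0[\theta^2]$, to $B$ and to $-B$.

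Split each $\mathcal O_{x_i}$ into two parts, which change $\sum_xT^a_x$ by $2\epsilon_i=\pm2$. Define

$$F(\varrho)=\int_\varrho^\infty\gamma(u)\,\frac{du}u,\qquad f=-2\sum_i\epsilon_iF(\varrho_i),\qquad \Phi(\tau)=\sum_x\big(f\,T^a_x+\nabla f\,B_x\big).$$

Here $\varrho_i$ is the distance of $(x,\tau)$ from the $i$th point. The smooth cutoff $0\le\gamma\le1$ vanishes outside $[\varrho_0,R]$ and equals 1 on $[2\varrho_0,R/2]$. We choose it so that $|F^{(k)}|\le c_k\varrho^{-k}$ for $k\ge1$.

Conjugate the evolution in Eq. (13) by $e^{\Phi(\tau)}$. Since $f$ is constant near each point, each insertion is multiplied by $e^{-4F(0)}\le(4\varrho_0/R)^4$. A move has $\delta\Phi=\theta\,\nabla f+O(\varrho^{-2})$. The symmetric part of the new generator is therefore

$$-\tilde H+\sum_x\Big[\tfrac12(\nabla f)^2K_x[\theta^2]+\dot f\,T^a_x+\nabla\dot f\,B_x+O(\varrho^{-3})\Big],$$

where $\varrho$ is the distance from the nearest point, and the errors occur only within a bounded distance of the annuli $\varrho_0\le\varrho_i\le R$.

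Bound the term $\dot fT^a$ by Eq. (3) with $h=2\dot f$, which uses up $\tilde H/2$. Bound the other two by Eq. (9), treating separately the positive and negative parts of $\nabla\dot f$. For large $\varrho_0$ these use up less than the remaining $\tilde H/2$. The symmetric part is thus bounded above by the number

$$\sum_x\Big[2\chi\dot f^2+\tfrac12\eta(\nabla f)^2+\eta|\nabla\dot f|+O(\varrho^{-3})\Big].$$

Its time integral bounds the logarithm of the product of the norms of the propagators. Per point, this integral is at most

$$c\,(\chi/\nu+\eta\nu+\eta)\ln R+C,$$

with $c$ an absolute constant. Choose first $\nu$ and then $\eta$ so that the coefficient of $\ln R$ is at most 1. This fixes $\theta$ and $\varrho_0$. Each point then contributes $CR\cdot R^{-4}$, while the trace and the conjugation of $\Pi$ contribute $C_{L,R}$. Equation (13) follows.

To obtain the gap, expand $e^{-\beta\tilde H}$ in powers of $K$. As in the loop representation of spin chains [17], the lines of singly occupied sites form closed loops on the torus. Each diagram has a nonnegative weight, and the sum over letters gives a factor 4 per loop. A loop contributes to $\sum T^a$ or to $\sum T^b$ its winding number in time, up to a sign. In a sector with given $N_u$, at least $N_u$ sites therefore lie on winding loops at every time.

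Divide the torus into blocks of width between $R$ and $2R$ and of height $\nu R$, taking $\beta$ to be a multiple of $\nu R$. Let $V$ be the set of blocks met by winding loops. Then

$$|V|\ge\frac{\beta N_u}{2\nu R^2}. \tag{14}$$

Inserting $\int d\tau\sum_x\mathcal O_x$ over a block places one mark $Z$ in it, either along a vertical segment or at the end of one. A segment which meets the block either spans its height or ends inside it. The available marks on a loop meeting the block thus have total measure at least 1.

With $\Pi$ inserted at time zero, a loop carrying $p$ marks and crossing time zero $q$ times has weight ${\rm tr}\,Z^p(1+Z)^q$, the trace being over the four letters. This is because $Z$ commutes with the bar. Since $Z$ has eigenvalues $1,-1,0,0$, the weight is never negative, and it is at least 2 if $q\ge1$. At most $L$ loops cross time zero, and they include all the winding loops. A diagram with all its marks on winding loops therefore keeps at least a fraction $2^{-L}$ of its weight.

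Any set $V$ contains at least $|V|/49$ blocks at mutual distances $3R$ or more. Integrate Eq. (13) over these blocks, each of which has area at most $2\nu R^2$. By positivity, the total weight of the diagrams with a given $V$ is at most

$$C_{L,R}\,(C'/R)^{|V|/49}.$$

The union of $V$ with the row of blocks at time zero is connected. There are hence at most $c_1^{\,m+L}$ possible sets of size $m$, with $c_1$ absolute. Fix $R$ so large that $c_1(C'/R)^{1/49}\le1/e$. Summing over $V$ subject to Eq. (14) gives

$${\rm tr}_{N_u}\,e^{-\beta\tilde H}\le C_{L,R}\,e^{-\beta N_u/2\nu R^2}.$$

Letting $\beta\to\infty$ at fixed $L$ proves Eq. (4) with $\Delta=1/(2\nu R^2)$, and with it Theorem 1.

It remains to check that in case (i) the gap is uniform in $\mu$. The constant $\chi$ does not depend on $\mu$. The three strict inequalities (8) used for Eq. (13) persist for nearby $\mu$, so one $\Delta$ serves on any compact interval. For $\mu\le-7-|U|$, the bound $K_x\le3(n_x+n_{x+1})$ gives directly $\tilde H\ge N\ge N_u$. Large positive $\mu$ follows from the symmetry $0\leftrightarrow2$, $\mu\to U-\mu$. This completes Theorem 2.

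The boundary conditions are not essential. Periodic ones change only signs on one bond, which cannot lower the energy of any sector. The ground state has $N_\uparrow=N_\downarrow$, so for it these signs amount to a flux $0$ or $\pi$, which costs $O(1/L)$. On the periodic ring, a state of total electron spin $S$ therefore lies at least $2S\Delta-O(1/L)$ above the ground state.

In the thermodynamic limit, let $e(\rho,m)$ be the energy density at electron density $\rho$ and magnetization $m=(N_\uparrow-N_\downarrow)/L$. It is convex, and even in $m$. In case (i), choosing $\mu$ as a slope of $e(\cdot,0)$ gives

$$e(\rho,m)\ge e(\rho,0)+\Delta|m|\qquad\text{for every }0<\rho<2 .$$

The spin gap proposed in Ref. [3] is thus established on the whole attractive half of the phase diagram, and along the whole half-filled line once any exchange $J>0$ is present. For $J=0$ and $U\ge0$ we have not proved Eq. (3), and the result there is an alternative: either the spin gap is open, or the susceptibility is infinite in the sense that Eq. (3) fails. The argument gives no useful numerical value of $\Delta$. It also leaves open the exponents of the superconducting correlations and the existence of long-range order in two dimensions.
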